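\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\LL}{\mathscr L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{A Short Proof of the Almost Sure Invariance Principle
for Beta-Mixing Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Shannon-McMillan-Breiman theorem, the information function of an ergodic
system grows linearly at a rate given by the entropy. Haydn showed that for
$\beta$-mixing measures its fluctuations follow a Brownian motion up to an
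error $\OO(n^{3/8})$. We give a short proof, based on the fact that the
information function stays within bounded $\LL^q$ distance of an ergodic sum.
The proof needs weaker moment and mixing assumptions and gives the error
$\OO(n^{1/4}\log^2n)$. The same approximation follows for the logarithm of the
recurrence time, with no Gibbs type condition.
\end{abstract}

\section{Introduction}

Consider a measure preserving map $T$ of a probability space $(\Omega,\mu)$ and
a finite or countable generating partition $\A$. Write $A_n(x)$ for the atom of
$\A^n=\bigvee_{j=0}^{n-1}T^{-j}\A$ that contains $x$, and
$I_n(x)=-\log\mu(A_n(x))$ for the {\em information function}. If $\mu$ is
ergodic and $\A$ has finite entropy, the Shannon-McMillan-Breiman theorem says
that $I_n/n$ converges almost surely to the entropy $h$. This note is about the
fluctuations $I_n-nh$.

The difficulty is that $I_n$ is not an ergodic sum. The central limit theorem
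of Ibragimov~\cite{Ibr} and the almost sure invariance principle (ASIP) of
Philipp and Stout~\cite{PS} overcome it by a Gibbs type assumption: besides
strong mixing, the conditional information of a symbol given its $n$
predecessors has to converge quickly in $\LL^1$. Kontoyiannis~\cite{Kon}
carried these results over to recurrence times. Haydn dispensed with the Gibbs
type assumption for $\beta$-mixing measures, first in the central limit
theorem~\cite{Hay12} and then in the ASIP~\cite{Hay}. His proof of the ASIP
obtains the variance from a recursion and the higher moments from an induction.
It then cuts $I_n$ into growing blocks and gaps and builds a non-stationary
martingale from the blocks.

We replace these steps by one estimate, Lemma~\ref{key}: conditioning $I_n$ on
the infinite past changes it by an amount that is bounded in $\LL^q$, uniformly
in $n$. The conditioned information is an ergodic sum. From this we get a
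martingale with stationary increments at bounded distance from $I_n-nh$, and
the variance and the moment bounds can be read off. It remains to estimate the
square variation of the martingale and to embed it in a Brownian motion. No
result of~\cite{Hay12,Hay} is used.

Two ingredients of Lemma~\ref{key} are already in~\cite{Hay}: a gap of length
$k$ costs $\OO(k)$ in information, and it pays to single out the set where a
joint probability exceeds twice the product of its marginals. The new point is
to estimate a tail probability and to let the gap depend on the level of the
tail, and not on $n$. The lemma is a quantitative relative of the link between
the weak Bernoulli property and absolute continuity of the joint law of past
and future, for which see Ledrappier~\cite{Led}. The other techniques are
known. The martingale is Gordin's~\cite{Gor}, found by a weak compactness
argument as in Browder~\cite{Bro}. The doubling argument in
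Lemma~\ref{squares} is that of Peligrad and Utev~\cite{PU}. The passage from
conditional second moments to the ASIP follows Strassen~\cite{Str},
Wu~\cite{Wu}, and Dedecker, Doukhan and Merlev\`ede~\cite{DDM}. We write all
of these steps out.

Section~\ref{results} contains the statements and two examples.
Section~\ref{moments} constructs the martingale and estimates its moments, and
Section~\ref{proof} completes the proof.

\section{Main results}\label{results}

For $w>0$ put $K_w(\A)=\sum_{A\in\A}\mu(A)|\log\mu(A)|^w$. Thus $H=K_1$ is the
entropy of a partition, $h=\lim_n\frac1nH(\A^n)$, and the variance of $I_n$ is
$K_2(\A^n)-H^2(\A^n)$.

\subsection{Mixing}

\begin{definition}\label{beta}
The measure $\mu$ is {\em $\beta$-mixing} with rate $\beta(k)\downarrow0$ if
for all $n,m,k\ge1$
$$
\sum_{A\in\A^n}\ \sum_{A'\in T^{-n-k}\A^m}
|\mu(A\cap A')-\mu(A)\mu(A')|\le\beta(k).
$$
\end{definition}

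\noindent We put $\beta(0)=2$, so that the inequality also holds for $k=0$.

\subsection{Results}

\begin{theorem}\label{ASIP}
Suppose that $K_w(\A)<\infty$ and that $\mu$ is $\beta$-mixing with
$\beta(k)=\OO(k^{-p})$, where $p,w\in(0,\infty)$ satisfy
\begin{equation}\label{hyp}
\frac1p+\frac1w<\frac14 .
\end{equation}
(i) The limit
$$
\sigma^2=\lim_{n\to\infty}\frac{K_2(\A^n)-H^2(\A^n)}n
$$
exists and is approached at the rate $\OO(n^{-1/2})$. It is zero if and only if
$I_n-nh$ is bounded in $\LL^2$.\\
(ii) On the extension $\Omega\times[0,1]$ there is a standard Brownian motion
$B$ such that almost surely
$$
I_n=nh+\sigma B(n)+\OO(n^{1/4}\log^2n).
$$
In particular the error is $\OO(n^{\frac12-\delta})$ for every $\delta<\frac14$.
\end{theorem}

\noindent For a finite partition any $p>4$ will do, and for superpolynomial
mixing any $w>4$. When $\sigma>0$, the central limit theorem, the weak
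invariance principle and the law of the iterated logarithm follow as usual.

The main theorem of~\cite{Hay} (Theorem~2; we refer throughout to the arXiv
version) gives $\delta\le\frac18$ when $w>5$ and $p>7+\frac{30}{w-5}$. These
assumptions imply $p>5+\frac{25}{w-5}$, which says that
$\frac1p+\frac1w<\frac15$. Hence Theorem~\ref{ASIP} contains that theorem,
once two necessary corrections are made to its statement. First, the centring
$nh$ is missing from its display. Second, it asserts in parentheses that
$\sigma>0$ whenever $\A$ is infinite. This is false by Example~(II) below, and
the criterion in~(i) takes its place.

Outside its main theorem, \cite{Hay} also states refined ranges for $\delta$,
which require $\delta<\frac13-\frac{10}{3p+30}$. Theorem~\ref{ASIP} covers
these for $p\le30$. We make no claim for $\delta\ge\frac14$, and Example~(I)
shows that the refined ranges cannot hold in general.

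\subsection{Examples}

{\bf (I) Bernoulli shift:} Here $I_n$ is a sum of independent copies of $I_1$.
On an infinite alphabet the weights cannot all be equal, so $\sigma>0$. Take
weights proportional to $j^{-1}(\log j)^{-13/2}$, $j\ge2$. Then
$K_w(\A)<\infty$ exactly when $w<\frac{11}2$, so Theorem~\ref{ASIP} applies.
Since $K_{11/2}(\A)=\infty$, the second Borel-Cantelli lemma gives
$\limsup_n n^{-2/11}(I_n-I_{n-1})=\infty$ almost surely, whereas
$B(n)-B(n-1)=\OO(\sqrt{\log n})$. So the ASIP fails for
$\delta=\frac12-\frac2{11}<\frac13$.

\vspace{3mm}

\noindent{\bf (II) An infinite partition with zero variance:} Let $\mu$ be the
fair coin measure on the binary sequences $x_1x_2\dots$ with infinitely many
ones, and let $T$ be the shift. The cylinders $[0^k1]$, $k\ge0$, form an
infinite generating partition $\A$ with $K_w(\A)<\infty$ for all $w$. Let
$Z_n\ge0$ be the number of consecutive zeros starting at position $n$. Then
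$A_n(x)$ is the binary cylinder of length $n+Z_n$. If $Z_n\le k$, this cylinder
is independent of $T^{-n-k}\A^m$, so we can take
$\beta(k)=2\mu(Z_n>k)=2^{-k}$. On the other hand $I_n=(n+Z_n)\log2$ has
variance $2\log^22$ for every $n$. Hence $\sigma=0$.

\subsection{Recurrence time}

Let $R_n(x)=\min\{k\ge1:T^kx\in A_n(x)\}$. The ASIP for $\log R_n$ is obtained
in~\cite{Kon} and in~\cite[Theorem~6]{Hay} under a Gibbs type condition.
Lemma~\ref{key} makes that condition unnecessary.

\begin{corollary}\label{recurrence}
Under the assumptions of Theorem~\ref{ASIP}, almost surely
$$
\log R_n=nh+\sigma B(n)+\OO(n^{1/4}\log^2n).
$$
\end{corollary}

\section{Variance and higher moments}\label{moments}

By~\eqref{hyp} we can fix $q>4$ with
\begin{equation}\label{q}
\frac1p+\frac1w<\frac1q .
\end{equation}
The letter $c$ denotes constants that depend only on $p,w,q,\beta$ and
$K_w(\A)$.

Let $X_j(x)$ be the atom of $\A$ that contains $T^{j-1}x$. This is a stationary
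process, and we pass to its two-sided extension. From now on $T$ is the shift
on $\A^{\mathbb Z}$ and $\PP$ is the law of $(X_j)_{j\in\mathbb Z}$. Put
$X_i^n=(X_i,\dots,X_n)$, $\F_n=\sigma(X_j:j\le n)$ and
$\E_n=\E(\,\cdot\,|\F_n)$. Stationarity gives
$\E_n(Z\circ T^n)=(\E_0Z)\circ T^n$.

When a discrete random variable $Y$ is understood, we abbreviate $\PP(Y=y)$ and
$\PP(Y=y|\G)$ to $\PP(y)$ and $\PP(y|\G)$. Mixing is used in the following
standard form (compare~\cite{McL}).

\begin{lemma}
Let $0\le k<n$ and $Y=X_{k+1}^n$. Then
\begin{equation}\label{tv}
\E\sum_y|\PP(y|\F_0)-\PP(y)|\le\beta(k),
\end{equation}
and for $1\le a\le b<\infty$ and every function $Z\in\LL^b$ of $Y$
\begin{equation}\label{mix}
\|\E_0Z-\E Z\|_a\le2\beta(k)^{\frac1a-\frac1b}\|Z\|_b .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} With $\sigma(X_{-m}^0)$ in place of $\F_0$, the
bound~\eqref{tv} is Definition~\ref{beta}. Let $m\to\infty$ and use martingale
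convergence and Fatou's lemma.

By~\eqref{tv} the operator $Z\mapsto\E_0Z-\E Z$, acting on functions of $Y$,
has norm at most $\beta(k)$ from $\LL^\infty$ to $\LL^1$. It has norm at most
$2$ from $\LL^s$ to $\LL^s$ for each $s\ge1$. Riesz-Thorin interpolation with
$\theta=\frac1a-\frac1b$ and $s=(1-\theta)b\ge1$ gives~\eqref{mix}. \qed

\subsection{The information function}

For a discrete random variable $Y$ and a $\sigma$-algebra $\G$, let $I(Y)$ and
$I(Y|\G)$ be the values of $-\log\PP(y)$ and $-\log\PP(y|\G)$ at $y=Y$. Both
are non-negative. Summing over the $y$ with $\PP(y|\G)>0$ we get
$$
\E\,e^{I(Y|\G)-I(Y)}=\E\sum_y\PP(y|\G)\frac{\PP(y)}{\PP(y|\G)}\le1 .
$$
Markov's inequality turns this into the familiar likelihood ratio bound
(used for instance in~\cite{AC})
\begin{equation}\label{ratio}
\PP\big(I(Y|\G)-I(Y)>t\big)\le e^{-t}.
\end{equation}
Since $\|I(X_j)\|_w^w=K_w(\A)$, it follows that
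\begin{equation}\label{symbol}
\|I(X_j|\G)\|_w\le c\qquad\text{for all $j$ and all $\G$.}
\end{equation}

We compare $I_n=I(X_1^n)$ with $S_n=I(X_1^n|\F_0)$. Expand the first by the
chain rule from right to left, and the second from left to right:
\begin{equation}\label{chain}
I_n=\sum_{j=1}^nI(X_j|X_{j+1}^n),\qquad
S_n=\sum_{j=1}^nI(X_j|\F_{j-1})=\sum_{j=0}^{n-1}S_1\circ T^j .
\end{equation}
(The last term of the first sum is $I(X_n)$.) In particular
$\|I_n\|_w\le cn$. The next lemma is the heart of the proof.

\begin{lemma}\label{key}
$\|I_n-S_n\|_q\le c$ for all $n$.
\end{lemma}

\noindent{\bf Proof.} By~\eqref{ratio} we have $\PP(S_n-I_n>t)\le e^{-t}$. For
the other tail let $1\le k<n$ and $Y=X_{k+1}^n$. As $Y$ is a function of
$X_1^n$, we have $S_n\ge I(Y|\F_0)$. Hence by the chain rule
$$
I_n-S_n\le\sum_{j=1}^kI(X_j|X_{j+1}^n)+\big(I(Y)-I(Y|\F_0)\big).
$$
The sum has $\LL^w$ norm at most $ck$ by~\eqref{symbol}. The last term exceeds
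$\log2$ with probability
$$
\E\sum_y\PP(y|\F_0)\,\mathbf 1_{\{\PP(y|\F_0)>2\PP(y)\}}
\le2\,\E\sum_y|\PP(y|\F_0)-\PP(y)|\le2\beta(k).
$$
Therefore
$$
\PP(I_n-S_n>t+\log2)\le c\,(k/t)^w+c\,k^{-p}.
$$
This is also true for $k\ge n$, because $I_n-S_n\le I_n$ and then
$\|I_n\|_w\le ck$. For $t\ge1$ choose $k=\lceil t^{w/(p+w)}\rceil$. The right
hand side is then at most $c\,t^{-pw/(p+w)}$, and $\frac{pw}{p+w}>q$
by~\eqref{q}. Integrating both tails against $qt^{q-1}\,dt$ proves the lemma.
\qed

\vspace{3mm}

\noindent Taking expectations gives $H(\A^n)=n\E S_1+\OO(1)$. Thus
\begin{equation}\label{entropy}
\E S_1=h\qquad\text{and}\qquad|H(\A^n)-nh|\le c .
\end{equation}
We write $J_n=I_n-H(\A^n)$ for the centred information function.

\subsection{The variance}

\begin{proposition}\label{martingale}
There is an $\F_1$-measurable $d_1\in\LL^q$ with $\E_0d_1=0$ such that the
martingale $M_n=\sum_{j=1}^nd_j$, where $d_j=d_1\circ T^{j-1}$, satisfies for
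all $n$
$$
\|I_n-nh-M_n\|_q\le c\qquad\text{and}\qquad\|J_n-M_n\|_q\le c .
$$
\end{proposition}

\noindent{\bf Proof.} The $j$th term of the first sum in~\eqref{chain} is a
function of $X_j^n$. So~\eqref{mix} and~\eqref{symbol} give
$$
\|\E_0I_n-\E I_n\|_q\le c\sum_{k=0}^\infty\beta(k)^{\frac1q-\frac1w},
$$
and the series converges by~\eqref{q}. By Lemma~\ref{key} the functions
$U_n=\E_0S_n-nh$ are therefore bounded in $\LL^q(\F_0)$. From
$S_{n+1}=S_1+S_n\circ T$ we get $U_{n+1}=\E_0(S_1-h+U_n\circ T)$. Hence the
averages $u_N=\frac1N\sum_{n=1}^NU_n$ satisfy
$$
\E_0(S_1-h+u_N\circ T-u_N)=\frac{U_{N+1}-U_1}N\longrightarrow0
\quad\text{in }\LL^q .
$$
As $\LL^q(\F_0)$ is reflexive, a subsequence of $u_N$ converges weakly to some
$u\in\LL^q(\F_0)$. Bounded operators are weakly continuous, so
$d_1=S_1-h+u\circ T-u$ satisfies $\E_0d_1=0$. Finally
$M_n=S_n-nh+u\circ T^n-u$, and the two bounds follow from Lemma~\ref{key}
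and~\eqref{entropy}. \qed

\vspace{3mm}

\noindent{\bf Proof of Theorem~\ref{ASIP}(i).} Put $\sigma=\|d_1\|_2$, so that
$\|M_n\|_2=\sigma\sqrt n$. By Proposition~\ref{martingale} both $\|J_n\|_2$ and
$\|I_n-nh\|_2$ equal $\sigma\sqrt n+\OO(1)$. The first gives the limit and its
rate, and the second gives the criterion for $\sigma=0$. \qed

\subsection{Higher order moments}

Burkholder's inequality~\cite[Theorem~2.10]{HH} gives
$\|M_n\|_4^2\le c\|\sum_{j=1}^nd_j^2\|_2\le cn$. Hence by
Proposition~\ref{martingale}
\begin{equation}\label{fourth}
\|M_n^2-J_n^2\|_2\le\|M_n-J_n\|_4\,\|M_n+J_n\|_4\le c\sqrt n .
\end{equation}
This lets us apply mixing to the centred square variation
$V_n=\sum_{j=1}^n(d_j^2-\sigma^2)$.

\begin{lemma}\label{squares}
$\|V_{2^i}\|_2\le c\,(i+1)2^{i/2}$ for all $i\ge0$.
\end{lemma}

\noindent{\bf Proof.} Since $\E_0(d_jd_k)=0$ for $1\le j<k$, we have
$\E_0(V_n\circ T^n)=\E_0(M_n^2\circ T^n)-\E M_n^2$. Replace $M_n^2$ by $J_n^2$
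using~\eqref{fourth}. As $J_n^2\circ T^n$ is a function of $X_{n+1}^{2n}$ and
$\|J_n^2\|_{w/2}\le cn^2$, the bound~\eqref{mix} yields
$$
\|\E_0(V_n\circ T^n)\|_2\le c\sqrt n+c\,n^2\beta(n)^{\frac12-\frac2w}
\le c\sqrt n ,
$$
where we used that $p(\frac12-\frac2w)>2$ by~\eqref{hyp}.

Now let $n$ run through the powers of $2$. From $V_{2n}=V_n+V_n\circ T^n$ and a
geometric sum we obtain $\|\E_0V_n\|_2\le c\sqrt n$. Since $V_n$ is
$\F_n$-measurable, the same identity gives
$$
\|V_{2n}\|_2^2=2\|V_n\|_2^2+2\,\E\big(V_n\cdot(\E_0V_n)\circ T^n\big)
\le2\big(\|V_n\|_2+c\sqrt n\big)^2 .
$$
Thus $\|V_n\|_2/\sqrt n$ increases by at most $c$ each time $n$ doubles. \qed

\section{Proof of the ASIP (Theorem~\ref{ASIP})}\label{proof}

We use two textbook facts.

\vspace{2mm}

\noindent{\em Skorokhod embedding}~\cite[Theorem~A.1]{HH}. A mean zero
martingale $M_n=\sum_{j=1}^nd_j$ in $\LL^4$ can be realised, with the same law,
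as $M_n=W(\tau_n)$. Here $W$ is a standard Brownian motion and
$\tau_n=t_1+\dots+t_n$, where $t_j\ge0$, the $t_j-d_j^2$ are martingale
differences, and $\E t_j^2\le c\,\E d_j^4$.

\vspace{2mm}

\noindent{\em Transfer}~\cite[Theorem~6.10]{Kal}. Let $(\xi',\eta')$ be a pair
of random elements of Polish spaces, and let $\xi$, defined on $\Omega$, have
the law of $\xi'$. Then there is an $\eta$ on $\Omega\times[0,1]$ such that
$(\xi,\eta)$ has the law of $(\xi',\eta')$.

\vspace{3mm}

\noindent{\bf Proof of Theorem~\ref{ASIP}(ii).} By transfer we may assume that
$W$ and the $\tau_n$ are defined on the same space as the process $(X_j)$, with
$M_n=W(\tau_n)$. A second transfer moves the Brownian motion found below to the
original $\Omega\times[0,1]$.

\vspace{2mm}

\noindent{\bf (I)} By Proposition~\ref{martingale},
$\PP(|I_n-nh-M_n|>n^{1/4})\le c\,n^{-q/4}$. This is summable since $q>4$, and
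so almost surely
$$
I_n-nh=M_n+\OO(n^{1/4}).
$$
If $\sigma=0$ then $M_n=0$ and we are done. Assume from now on that $\sigma>0$.

\vspace{2mm}

\noindent{\bf (II)} Write $t_j-\sigma^2=(t_j-d_j^2)+(d_j^2-\sigma^2)$. The
terms $t_j-d_j^2$ are orthogonal and bounded in $\LL^2$. By
Lemma~\ref{squares} and stationarity, the sum of $t_j-\sigma^2$ over any
interval of length $2^i$ therefore has $\LL^2$ norm at most $c(i+1)2^{i/2}$.

For $n\le2^m$ the interval $(0,n]$ is a disjoint union of dyadic subintervals
of $(0,2^m]$, at most one of each length. There are $2^{m-i}$ dyadic
subintervals of length $2^i$, and we bound the largest of the corresponding
sums by the square root of the sum of their squares. For $m\ge1$ this gives
$$
\Big\|\max_{n\le2^m}|\tau_n-\sigma^2n|\Big\|_2
\le c\sum_{i=0}^m2^{(m-i)/2}(i+1)2^{i/2}\le c\,m^22^{m/2}.
$$
So the maximum exceeds $m^32^{m/2}$ with probability at most $c\,m^{-2}$. By
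Borel-Cantelli, almost surely for all large $n$,
$$
|\tau_n-\sigma^2n|\le L_n:=c\sqrt n\log^3n .
$$

\noindent{\bf (III)} The reflection principle, applied on either side of the
time $\sigma^2n$, gives
$$
\PP\Big(\sup_{t\ge0,\ |t-\sigma^2n|\le L_n}|W(t)-W(\sigma^2n)|
>2\sqrt{L_n\log n}\Big)\le4n^{-2}.
$$
By Borel-Cantelli and~(II) we get
$M_n=W(\tau_n)=W(\sigma^2n)+\OO(n^{1/4}\log^2n)$ almost surely. Together
with~(I) this proves the theorem with $B(t)=W(\sigma^2t)/\sigma$. \qed

\vspace{3mm}

\noindent{\bf Proof of Corollary~\ref{recurrence}.} As in~\cite{Kon}, we
squeeze $\log R_n$ between $I_n$ and $S_n'=I(X_1^n|X_{n+1}^\infty)$. Kac's
lemma gives $\int_AR_n\,d\mu\le1$ for each $A\in\A^n$, and so
$\E(R_ne^{-I_n})\le1$. Given $X_{n+1}^\infty$, at most one word $X_1^n$ has
$R_n=k$, because the equations $X_j=X_{j+k}$, $j=n,\dots,1$, determine it.
Hence $\E(e^{S_n'}R_n^{-1-1/n})\le\sum_kk^{-1-1/n}\le n+1$. By Markov's
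inequality and Borel-Cantelli, almost surely for all large $n$,
$$
\tfrac n{n+1}\,(S_n'-3\log n)\le\log R_n\le I_n+2\log n .
$$
Definition~\ref{beta} is symmetric under time reversal, so Lemma~\ref{key}
also gives $\|I_n-S_n'\|_q\le c$. As in~(I) it follows that
$S_n'=I_n+\OO(n^{1/4})$ almost surely. Since $I_n=\OO(n)$, we conclude that
$\log R_n=I_n+\OO(n^{1/4})$, and Theorem~\ref{ASIP} applies. \qed

\end{document}
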